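\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}

\title{Many-body properties of a one-dimensional Boson gas near a narrow CIR beyond the asymptotic Bethe ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We determine how the effective range parameter $v$ changes the spectrum of a one-dimensional (1D) Boson gas near a narrow confinement induced resonance (CIR), without assuming integrability. For the two-channel Hamiltonian on a ring we prove an expansion of the energy levels through order $v^{3/2}$, for any particle number and any finite coupling $c$. The asymptotic Bethe ansatz is already incorrect at first order. It misses the energy density $-6vc^3G_3$, where $G_3$ is the local three-body correlation of the Lieb-Liniger gas. An atom-molecule interaction cancels this term only if its strength is $3c$. We thus obtain the exact order-$v$ equation of state at all repulsive couplings and temperatures. At weak coupling, the shifts of the energy, the Luttinger parameter and the breathing frequency are four times their Bethe ansatz values.}

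\begin{document}
\maketitle

\section{Introduction}
Bosonic atoms in tight waveguides now allow quantitative tests of 1D many-body theory. The Tonks-Girardeau (TG) gas \cite{Paredes,Kinoshita} and the super TG gas \cite{Haller} have both been realized. Near a wide CIR \cite{Olshanii} they are described by the Lieb-Liniger (LL) model \cite{LL}, whose thermodynamics is known exactly \cite{YY}.

Near a narrow resonance the coupling depends on the collision energy through an effective range parameter $v$ \cite{Gurarie,Cui}. Qi and Guan \cite{QG} inserted the corresponding phase shift into the asymptotic Bethe ansatz (BA). From it they derived the equation of state, the Tomonaga-Luttinger liquid (TLL) parameters and the breathing mode.

However, the underlying atom-molecule system is not integrable \cite{Yurovsky}. Kristensen and Pricoupenko \cite{KP} showed that the BA wave function fails where three atoms meet, and that the two-channel Hamiltonian supplies the missing contact condition. This leaves open how large the error is in the many-body equation of state. In this paper we calculate it. We find that it has the same order in $v$ as the effect retained by the BA, and we obtain it in closed form.

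\section{Two-body scattering and the two-channel system}
We set $\hbar=2m=k_B=1$. Atoms $\psi$ and closed-channel molecules $\phi$ on a ring of length $L$ have the Hamiltonian
\begin{align}
H&=H_0+V+\nu N_d+g(S+S^\dagger),\label{H}\\
H_0&=\int\Big(\partial\psi^\dagger\partial\psi+\tfrac12\partial\phi^\dagger\partial\phi\Big)dx,\nonumber\\
V&=\int\big(c_b\psi^{\dagger2}\psi^2+u\,\psi^\dagger\psi\,\phi^\dagger\phi+w\,\phi^{\dagger2}\phi^2\big)dx,\nonumber
\end{align}
defined as a quadratic form. Here $N_d=\int\phi^\dagger\phi\,dx$, $S=\int\phi^\dagger\psi^2dx$, $\nu$ is the detuning, and $V$ contains the background interactions. The number $N$ of atoms, free or bound, is conserved, and $n=N/L$.

For two atoms with relative momentum $k$, eliminating the molecule leaves a potential $2c(k)\delta(x)$ with
\begin{equation}
c(k)=c_b-\frac{g^2}{\nu-2k^2}=c-2\varepsilon^2k^2+O(\nu^{-2}).\label{ck}
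\end{equation}
We have introduced
\begin{equation}
\lambda=g^2/\nu,\quad c=c_b-\lambda,\quad \varepsilon=g/\nu,\quad \kappa=u-3c,
\end{equation}
where $\kappa$ is needed below. We call the case $V=0$ the pure resonance. It gives exactly the amplitude of Ref. \cite{QG}, $1/c(k)=1/c+4vk^2$, with
\begin{equation}
v=\frac1{2g^2},\quad \varepsilon^2=2vc^2,\quad \nu=-\frac1{2vc},\quad\kappa=-3c.\label{pure}
\end{equation}
The asymptotic BA predicts $E_{\rm BA}=\sum_jk_j^2$, where
\begin{equation}
k_jL=2\pi I_j-\sum_l\theta(k_j-k_l)\label{BA}
\end{equation}
and $\theta(p)=2\arctan[p/c(p/2)]$.

Completing the square in (\ref{H}) gives
\begin{equation}
H=H_c+\nu\int(\phi^\dagger+\varepsilon\psi^{\dagger2})(\phi+\varepsilon\psi^2)\,dx,\label{square}
\end{equation}
where $H_c$ is $H_0+V$ with $c_b$ replaced by $c$. The operator $H_c$ conserves $N_d$. At $N_d=0$ it is the LL Hamiltonian.

\section{Many-body spectrum}
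Fix $N$, $L$ and the real numbers $c,u,w$ and $\lambda\ne0$. Let $|\nu|\to\infty$ with $|\arg\nu|\le\varphi_0<\pi$. The Hamiltonian is Hermitian for $\nu,\lambda>0$. Complex $\nu$ will be used for the metastable side of the resonance.

Consider an LL level $E$ of total momentum $Q$ whose eigenspace is spanned by Bethe states. Their roots may be real or complex. For $c>0$ every level is of this kind \cite{Dorlas}. For a normalized Bethe state $\Psi$ define $G_k=\langle\psi^{\dagger k}\psi^k\rangle$ and the pressure $P=-\partial_LE=2E/L-cG_2$.

We prove that {\em the corresponding eigenvalue of $H$ is $E+\Delta+O(|\nu|^{-2+a})$ for every $a>0$, where}
\begin{align}
\frac{\Delta}{L}={}&\varepsilon^2\Big[\frac{c^2}{2}G_2-nP+\frac{2Q^2}{L^2}\Big]\nonumber\\
&+\varepsilon^2\kappa\,G_3\Big[1-\frac{\kappa}{\sqrt{6\nu}}\Big].\label{main}
\end{align}
If the level is degenerate at fixed $Q$, the statement holds for the sum over the multiplet. The square root is the principal one, and the error constant may depend on the level and on the fixed parameters.

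The first line of (\ref{main}) is the prediction of the BA. Indeed, for $c\neq0$, eq. (\ref{ck}) gives
\[
\theta(p)=\theta_{\rm LL}(p)+\varepsilon^2p+\tfrac12\varepsilon^2c^2\,\partial_c\theta_{\rm LL}(p)+O(\nu^{-2}).
\]
In the variables $k_j-Q/N$, eqs. (\ref{BA}) are then the LL equations with length $L+N\varepsilon^2$ and coupling $c+\varepsilon^2c^2/2$. Their Jacobian is the Gaudin matrix, which we take to be invertible, as it always is for $c>0$. Since $\partial_cE=LG_2$ and $\partial_L(E-Q^2/N)=-P+2Q^2/(NL)$, the first line follows.

Thus, whenever $G_3\ne0$, {\em the BA is correct at first order if and only if $u=3c$.} The two-body amplitude does not depend on $u$, so no theory built on that amplitude alone can be correct in general. For the pure resonance, the exact level is
\begin{equation}
E_{\rm BA}-6vc^3LG_3\big[1+c\sqrt{-3vc}\,\big]+O(|v|^{2-a}).\label{mainpure}
\end{equation}

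We establish (\ref{main}) in four steps.

{\em Two identities.} Let $b=\partial_2-\partial_1$, so that $b\Psi=c\Psi$ at $x_2=x_1+0$. In the one-molecule sector define
\begin{align*}
\chi&=S\Psi=\sqrt{N(N-1)}\,\Psi(y,y,x_3,\dots,x_N),\\
\zeta&=\sqrt{N(N-1)}\;\tfrac12b^2\Psi\big|_{x_1=y,\;x_2=y+0},\\
J&=\sum_{j\ge3}J_j,\qquad J_j=\delta(x_j-y)\chi .
\end{align*}
A Bethe state is smooth up to the boundary of each ordered sector. Hence $\chi$ is Lipschitz and $\zeta$ is piecewise smooth. Also $\|\chi\|^2=LG_2$ and $\langle\chi,J\rangle=LG_3$.

The first identity is
\begin{equation}
(H_c-E)\chi=\zeta+\kappa J.\label{id1}
\end{equation}
Away from collisions it follows from $\partial_1^2+\partial_2^2=\frac12(\partial_1+\partial_2)^2+\frac12b^2$. At atom-atom collisions $\chi$ inherits the LL cusp condition. At $x_j=y+0$, with the ordering $x_1\le x_2\le x_j$,
\[
(\partial_j-\tfrac12\partial_y)\Psi=(\partial_j-\partial_2)\Psi+\tfrac12(\partial_2-\partial_1)\Psi=\tfrac32c\Psi .
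\]
At $x_j=y-0$ the sign is reversed. The kinetic energy therefore produces $-3cJ$, and the atom-molecule interaction adds $uJ$. This proves (\ref{id1}).

The second identity is
\begin{equation}
\langle\chi,\zeta\rangle=L\Big[\frac{c^2}{2}G_2-nP+\frac{2Q^2}{L^2}\Big].\label{id2}
\end{equation}
Let $s(x)=\frac12{\rm sgn}\,x-x/L$ for $|x|<L$, which is a periodic sawtooth. Put $X_j=\sum_{l\ne j}s(x_j-x_l)$ and $\Xi=\sum_jX_j\partial_j\Psi$. The function $\Xi$ is symmetric and piecewise smooth, and so continuous. Away from collisions $\partial_iX_j=1/L-n\delta_{ij}$, which gives
\[
(H_0-E)\Xi=(2Q^2/L-2nE)\Psi .
\]
At $x_2=x_1+0$ we have $X_2-X_1=1$, so $\sum_jX_j\partial_j-b/2$ is tangent to the collision plane. It annihilates $(b-c)\Psi$, which vanishes on that plane. Using also $\sum_j(bX_j)\partial_j=-nb$, we find there
\[
(b-c)\Xi=\tfrac12b^2\Psi-(nc+c^2/2)\Psi .
\]
As a distribution, $(H_c-E)\Xi$ consists of the bulk term above and a term $-2\delta(x_1-x_2)(b-c)\Xi$ for each pair. Its overlap with $\Psi$ is zero. Hence
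\[
2Q^2/L-2nE=\langle\chi,\zeta\rangle-(nc+c^2/2)LG_2 ,
\]
which is (\ref{id2}).

{\em Trial state.} Write $\Theta_d$ for the $d$-molecule component of a state $\Theta$. We use the norms
\[
|\Theta|_s=\|(1+H_0)^{s/2}\Theta\|,\quad\|\Theta\|_\nu^2=|\Theta|_1^2+|\nu|\langle\Theta,N_d\Theta\rangle ,
\]
and denote the dual of $\|\cdot\|_\nu$ by $\|\cdot\|_*$. Let ${\rm tr}$ denote restriction to a collision plane. The standard trace inequalities are $\|{\rm tr}\,\Theta\|^2\le C\|\Theta\|\,|\Theta|_1$ and $|{\rm tr}\,\Theta|_{s-1/2}\le C|\Theta|_s$ for $s>1/2$. For $d\ge1$ they give
\begin{equation}
\|\Theta_d\|\le\frac{\|\Theta\|_\nu}{|\nu|^{1/2}},\qquad \|{\rm tr}\,\Theta_d\|\le\frac{C\|\Theta\|_\nu}{|\nu|^{1/4}}.\label{tr}
\end{equation}
Both $S$ and the form of $V$ are built from finitely many such restrictions. Below, $a>0$ is arbitrarily small and may change from line to line.

We choose
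\begin{equation}
\Phi=\Phi_0+\varepsilon\kappa\eta,\quad\Phi_0=e^{-\varepsilon S}\Psi,\quad\eta=(H_0+\nu)^{-1}J .
\end{equation}
The exponential is a finite sum of Lipschitz functions, and $(\phi+\varepsilon\psi^2)\Phi_0=0$. By (\ref{square}) and (\ref{id1}),
\begin{equation}
(H-E)\Phi_0=-\varepsilon(\zeta+\kappa J)+\varepsilon^2\rho,\label{res0}
\end{equation}
where $\rho$ lies in the sectors $d\ge2$ and $|\rho|_{-1}\le C$.

By the trace inequality, $|J|_{-1/2-a}$ is finite. Since $|t+\nu|\ge(t+|\nu|)/C$ for $t\ge0$, it follows that
\begin{equation}
|\eta|_s\le C|\nu|^{s/2-3/4+a},\quad\|{\rm tr}\,\eta\|\le C|\nu|^{-1/2+a}\label{eta}
\end{equation}
for $-1/2\le s\le1$. The term $J$ cancels in the residual $r=(H-E)\Phi$, leaving
\[
r=-\varepsilon\zeta+\varepsilon^2\rho+\varepsilon\kappa(V-E)\eta+\lambda\kappa(S^\dagger+S)\eta .
\]
Pair $r$ with a state of norm $\|\Theta\|_\nu=1$ and use $|\varepsilon|^2=|\lambda/\nu|$. By (\ref{tr}) and (\ref{eta}), the first three terms are $O(|\nu|^{-1})$. The last is bounded by $C|S\Theta_0|_{1/2}|\eta|_{-1/2}+C\|\Theta_2\|\,\|{\rm tr}\,\eta\|$. Therefore
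\begin{equation}
\|r\|_*\le C|\nu|^{-1+a},\qquad\|\Phi\|_\nu\le C.\label{res}
\end{equation}
A tilde will denote the same construction with $\nu$ and $g$ conjugated, which replaces $H$ by $H^\dagger$.

{\em Energy of the trial state.} Put $I=\langle J,(H_0+\nu)^{-1}J\rangle$ and expand $\langle\tilde\Phi,r\rangle$. By (\ref{res0}), the $\Phi_0$-$\Phi_0$ term is $\varepsilon^2\langle\chi,\zeta+\kappa J\rangle+O(|\nu|^{-2})$. Each of the two mixed terms is $-\varepsilon^2\kappa^2I$, and the $\eta$-$\eta$ term is $+\varepsilon^2\kappa^2I$. The remainders are $\varepsilon^2$ times multiples of $\langle\tilde\eta,\zeta\rangle$, $\langle\zeta,\eta\rangle$ and $\langle\tilde\eta,(V-E)\eta\rangle$. These three are $O(|\nu|^{-1+a})$ by (\ref{eta}), because a piecewise smooth function has $|\zeta|_{1/2-a}<\infty$.

It remains to evaluate $I$. The Fourier coefficients of $J_j$ do not depend on the relative momentum $q$ of atom $j$ and the molecule. Write $H_0=3q^2/2+t$, with $t\ge0$ the remaining kinetic energy. Then
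\[
\frac1L\sum_q\frac1{3q^2/2+t+\nu}=\frac1{\sqrt{6(\nu+t)}}+O(|\nu|^{-1}),
\]
since the summand has total variation $O(|\nu|^{-1})$. The restriction of $\chi$ to $x_j=y$ is Lipschitz, so $t$ has a finite mean. Dropping $t$ thus costs $O(|\nu|^{-3/2})$, and the diagonal terms of $I$ sum to $LG_3/\sqrt{6\nu}+O(|\nu|^{-1})$.

For $j\neq l$, use the momenta $p_i$ conjugate to $x_i-y$. The coefficients $A$ of $J_j$ are independent of $p_j$, and the coefficients $B$ of $J_l$ are independent of $p_l$. The cross term is at most $C|\nu|^{-1}\sum|A||B|$. This sum converges by the Cauchy-Schwarz inequality, because both restrictions of $\chi$ have finite $|\cdot|_1$ norm. Together with (\ref{id2}), we have shown
\begin{equation}
\langle\tilde\Phi,r\rangle=\Delta+O(|\nu|^{-2+a}).\label{ray}
\end{equation}

{\em Exact levels.} Let $z$ run over a contour $\mathcal C$ that avoids the LL spectrum. Split $H-z$ into the blocks $d=0$ and $d\ge1$. In the second block, $(H_0+\nu N_d)^{-1}$ is uniformly bounded from $\|\cdot\|_*$ to $\|\cdot\|_\nu$. By (\ref{tr}), the other terms of that block are $O(|\nu|^{-1/4})$ as forms in $\|\cdot\|_\nu$, and the coupling between the blocks is $O(1)$. The Schur complement on $d=0$ is therefore
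\[
H_c-z+\lambda S^\dagger\frac{H_0}{H_0+\nu}S+O(|\nu|^{-1/4})
\]
as a form in $|\cdot|_1$. Its third term is $O(|\nu|^{-1/2})$, since $|t/(t+\nu)|\le C(t/|\nu|)^{1/2}$ and $|S\Theta|_{1/2}\le C|\Theta|_1$.

Consequently $(H-z)^{-1}$ is uniformly bounded from $\|\cdot\|_*$ to $\|\cdot\|_\nu$. In the ordinary operator norm it converges to the LL resolvent, extended by zero on $d\geq1$. For large $|\nu|$, the rank of the Riesz projector $\Pi$ of $H$ for $\mathcal C$ thus equals the number of enclosed LL states \cite{Kato}.

Label these states by $i$, with energies $E_i$. The operators
\[
R_i=\frac1{2\pi{\rm i}}\oint_{\mathcal C}\frac{(H-z)^{-1}}{z-E_i}\,dz
\]
obey the same bound as the resolvent, and $(H-E_i)R_i=1-\Pi$. From (\ref{res}),
\begin{align*}
\langle\tilde\Phi_j,\Pi\Phi_i\rangle&=\langle\tilde\Phi_j,\Phi_i\rangle-\langle\tilde\Phi_j,R_ir_i\rangle\\
&=\delta_{ij}+O(|\nu|^{-1+a}),\\
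\langle\tilde\Phi_j,(H-E_i)\Pi\Phi_i\rangle&=\langle\tilde\Phi_j,r_i\rangle-\langle\tilde r_j,R_jr_i\rangle .
\end{align*}
The vectors $\Pi\Phi_i$ hence form a basis of the range of $\Pi$. By (\ref{res}) and (\ref{ray}), $H$ acts in this basis as ${\rm diag}(E_i)+M$, with
\begin{equation}
\|M\|=O(|\nu|^{-1+a}),\quad M_{ii}=\Delta_i+O(|\nu|^{-2+a}).\label{M}
\end{equation}
Taking the trace at fixed $Q$, with $\mathcal C$ around a single level, completes the proof of (\ref{main}).

For the pure resonance, this result applies directly to the attractive side $c<0$, $v>0$, which includes the super TG gas. For $c>0$, $v>0$, the detuning is negative and the gas can decay into molecules. We define its complex energy, as usual for a metastable state, by continuing the expansion to $\arg\nu=-\pi$. The order-$v$ term is unaffected by this continuation. We make no claim about the individual real levels of a finite ring on that ray.

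\section{Ground state and low energy physics}
From now on, bulk formulas refer to the limit $L\to\infty$ of the coefficients in (\ref{main}). Let $\gamma=c/n$ and $\tilde v=vn^3$, and let $n^3e(\gamma)$ be the LL energy density. Then $G_2=n^2e'$, $P=n^3(2e-\gamma e')$ and $G_3=n^3g_3(\gamma)$, with $g_3$ known exactly \cite{CSZ}. For the pure resonance, the energy density of the gas is $n^3(e+\tilde ve_1)$ to first order, with
\begin{equation}
e_1(\gamma)=\gamma^2\big[(\gamma^2+2\gamma)e'-4e\big]-6\gamma^3g_3 .\label{e1}
\end{equation}
The BA gives only the first term.

For $\gamma\gg1$ the first term tends to $-32\pi^4/15$, in agreement with Ref. \cite{QG}. With $g_3\simeq16\pi^6/(15\gamma^6)$ \cite{GS}, the second is $-32\pi^6/(5\gamma^3)$. The BA is therefore accurate in the TG limit.

For $\gamma\ll1$ we have $e\simeq\gamma-4\gamma^{3/2}/(3\pi)$ and $g_3\simeq1-6\sqrt\gamma/\pi$ \cite{LL,GS}, so that
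\begin{equation}
e_1\simeq-8\gamma^3\Big(1-\frac{14\sqrt\gamma}{3\pi}\Big),\quad e_1^{\rm BA}\simeq-2\gamma^3 .\label{weak}
\end{equation}
Here the BA captures one quarter of the effect. Mean field theory provides an independent check. A condensate with chemical potential $\mu=2cn$ has the coupling $-g^2/(\nu-2\mu)\simeq c-2\mu\varepsilon^2$. Its energy density is shifted by $-2\mu\varepsilon^2n^2=-8vc^3n^3$, as in (\ref{weak}).

Within the TLL description, the Luttinger parameter is $K=\pi\sqrt{2n/\partial_n\mu}$. Equation (\ref{e1}) fixes its first-order shift at every $\gamma$:
\begin{equation}
\frac{\delta K}{K}=-\frac{v\,\partial_n^2[n^6e_1(c/n)]}{2\,\partial_n^2[n^3e(c/n)]}.
\end{equation}
This tends to $16\pi^2\tilde v$ at strong coupling. At weak coupling it is $12\gamma^2\tilde v$, whereas the BA gives $3\gamma^2\tilde v$.

The discrepancy also affects bound states. For $c<0$ and $L\to\infty$, the trimer $\Psi\propto\exp(\frac c2\sum_{i<j}|x_i-x_j|)$ has $LG_2=-4c$ and $LG_3=4c^2$. Its energy to first order is $-2c^2-28vc^5$, compared with $-2c^2-4vc^5$ from the BA.

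\section{Universal thermodynamics}
For $c,\lambda,\nu>0$ and $u,w\ge0$, eq. (\ref{square}) shows that $H\ge H_0$, so the gas is stable. In this case we prove that, at fixed $N$, $L$ and temperature $T>0$, the free energy is
\begin{equation}
F=F_{\rm LL}+\langle\Delta\rangle_T+O(\nu^{-2+a}),\label{F}
\end{equation}
where the average is taken in the LL Gibbs state.

The Bethe states are complete \cite{Dorlas}. When their plane-wave coefficients have modulus one, their squared norm in an ordered sector is the Gaudin determinant \cite{Korepin}. This is at least $L^N$, because the Gaudin matrix is $L$ plus a non-negative matrix. Each derivative of a normalized state is therefore bounded by a power of $1+E$.

Fix a small $\sigma>0$. There are $O(\nu^{\sigma N/2})$ LL states below $2\nu^\sigma$. We can thus choose $\Lambda\in[\nu^\sigma,2\nu^\sigma]$ at a distance of at least $\Lambda^{-N}$ from the LL spectrum. Let $\mathcal C$ enclose all levels below $\Lambda$. Every constant in the proof of (\ref{M}) is then bounded by a fixed power of $\Lambda$, which is absorbed into $\nu^a$ for small $\sigma$.

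Levels above $\Lambda$ contribute at most $e^{-\Lambda/2T}\,{\rm Tr}\,e^{-H_0/2T}$ to either partition function. For the remaining levels, Duhamel's formula and (\ref{M}) give
\[
{\rm Tr}\,\Pi e^{-H/T}=\sum_ie^{-E_i/T}(1-\Delta_i/T)+O(\nu^{-2+a}).
\]
This proves (\ref{F}). For the metastable pure resonance, we use the same thermal average of the level shifts.

In the bulk the $Q^2$ term drops out. At fixed $\mu$ and $T$, the pressure becomes
\begin{equation}
P=P_{\rm BA}-\varepsilon^2\kappa\,G_3\Big(1-\frac{\kappa}{\sqrt{6\nu}}\Big)+\cdots,\label{P}
\end{equation}
where $P_{\rm BA}$ is the Yang-Yang pressure for the phase shift in (\ref{BA}). For the pure resonance, the leading correction to the equation of state of Ref. \cite{QG} is $+6vc^3G_3$.

This correction is explicit at all temperatures. Let $\epsilon(k)$ be the LL dressed energy \cite{YY}, and $\vartheta=1/(1+e^{\epsilon/T})$. The known result \cite{Kormos,Pozsgay}, in the form given by Pozsgay, is
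\begin{align}
G_3&=36\int\prod_{j=1}^3\frac{dk_j}{2\pi}\vartheta(k_j)h_{j-1}(k_j)\nonumber\\
&\qquad\times\prod_{j>l}\frac{k_j-k_l}{(k_j-k_l)^2+c^2},\label{G3}\\
h_l(k)&=k^l+\int\frac{dq}{2\pi}\frac{2c\,\vartheta(q)h_l(q)}{(k-q)^2+c^2}.\nonumber
\end{align}
At high temperature $G_3$ is of third order in the fugacity. The BA thus gives the correct second virial coefficient, and its error starts with the third.

\section{Quantum criticality}
Near the vacuum transition, $T,|\mu|\ll c^2$, we have $h_l\to k^l$ and $\vartheta$ becomes the Fermi function. Equation (\ref{G3}) reduces to
\[
G_3=36\,c^{-6}m_2(m_0m_4-m_2^2),\quad m_s=\int\frac{dk}{2\pi}k^s\vartheta(k).
\]
With $\ell_s=-Li_s(-e^{\mu/T})$, the order-$v$ correction for the pure resonance takes the scaling form
\begin{equation}
P-P_{\rm BA}\simeq\frac{27\,v\,T^{9/2}}{8\pi^{3/2}c^3}\,\ell_{3/2}\big(3\ell_{1/2}\ell_{5/2}-\ell_{3/2}^2\big).
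\end{equation}
The free fermion pressure scales as $T^{3/2}$ and the order-$v$ term of Ref. \cite{QG} as $T^3$. The new term therefore leaves the critical exponents unchanged, and it gives the leading order-$v$ correction to scaling that the BA misses.

\section{Experimental signatures}
The breathing mode can distinguish the two equations of state. In a shallow trap of frequency $\omega_x$ at $T=0$, the hydrodynamic variational principle \cite{MS} with a uniform dilation gives
\[
\frac{\omega^2}{\omega_x^2}=1+\frac{\int n\,\partial_nP\,dx}{\int P\,dx}.
\]
At weak coupling the dilation is the exact unperturbed mode, so this formula is correct to first order in $v$. From (\ref{weak}), $P=cn^2-16vc^3n^3$. A parabolic profile with central density $n_0$ has $\int n^3dx/\int n^2dx=6n_0/7$. Hence
\begin{equation}
\frac{\omega^2}{\omega_x^2}=3-\frac{96}{7}\,vc^2n_0 ,
\end{equation}
whereas the BA gives the coefficient $24/7$.

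A second signature is atom loss. For $c,v>0$, the continued $v^{3/2}$ term of (\ref{mainpure}) is imaginary. It gives $12\sqrt3\,v^{3/2}c^{9/2}G_3$ recombination events per unit length and time. Both this rate and the departure from the BA are fixed by $G_3$, so a loss measurement tests the same correlation that corrects the pressure.

Finally, we relate these results to earlier work. The cusp of the molecular wave function behind (\ref{id1}) was identified for three atoms in Ref. \cite{KP}. What is new here is its exact effect on the $N$-body levels and on the free energy. Effective range corrections to the 1D gas have also been considered in Refs. \cite{Jachymski,CS}, and rigorous results for general potentials in the dilute limit are given in Ref. \cite{ARS}. Pricoupenko and Petrov \cite{PP} found an effective three-body force near a narrow zero crossing. It corresponds to the term $\varepsilon^2uG_3$ of (\ref{main}) at $c=0$. The change of length in the first line of (\ref{main}), which suggested the sawtooth field, is the hard-rod or $T\bar T$ deformation of Refs. \cite{CD,Jiang}. Virtual transverse excitations produce a separate three-body force \cite{Mazets}, which the 1D model (\ref{H}) omits.

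The condition $u=3c$ is consistent with the quantum Kadomtsev-Petviashvili model of Kozlowski, Sklyanin and Torrielli \cite{KST}, whose Bethe ansatz they verified up to total mass eight. Its two-atom sector is the pure resonance. It also contains a trimer field at energy $4\nu$, coupled to an atom and a molecule with strength $\sqrt{12}\,g$. Eliminating the trimer at second order gives $u=-3g^2/\nu=3c$, exactly the value at which our correction vanishes.

\section{Summary}
We have derived the levels and the free energy of the non-integrable two-channel Boson gas through order $v^{3/2}$, with an error bound, for arbitrary particle number and finite coupling. The asymptotic BA must be supplemented by the three-body term in (\ref{main}). This term is negligible in the TG limit and is three times the BA shift at weak coupling.

The expansion requires $v|c|^3\ll1$, so it does not cover the resonance point $c=\infty$ at fixed $v$. Its error bound is proved at fixed $N$ and $L$, and the bulk formulas take $v\to0$ first. Bounds uniform in the volume, and the true equation of state at $vn^3\sim1$, are not obtained here.

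\end{document}
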